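\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\M{\operatorname{M}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\End{\operatorname{End}}
\newcommand\Log{\operatorname{Log}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sr{\operatorname{sr}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fa{\mathfrak{a}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Existence of the joint spectrum and speed of convergence}
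\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuillard and Sert proved that the normalized singular value vectors of long products from an irreducible compact set $S\subset\GL_d(\C)$ converge to a compact set, the joint spectrum. We classify the connected complex algebraic groups whose Zariski-dense compact subsets have a joint spectrum in every representation. We also extend the convergence to a class of non-invertible sets, and show that for $d\geq3$ neither irreducibility nor invertibility can simply be dropped. Finally, for Zariski-dense subsets of reductive groups, we show that the convergence has speed $O(1/n)$ in the interior of the joint spectrum, and everywhere under domination, but can be arbitrarily slow in general.
\end{abstract}

\maketitle

\section{Introduction}

Write $a_1(g)\geq\dots\geq a_d(g)$ for the singular values of $g\in\M_d(\C)$. The \emph{Cartan vector} of $g$ is $\kappa(g)=(\log a_k(g))_k$. Its \emph{Jordan vector} $\lambda(g)$ is formed in the same way from the moduli of the eigenvalues. Both lie in $[-\infty,\infty)^d$, which we metrize by $\max_k|e^{x_k}-e^{y_k}|$. Let $S\subset\M_d(\C)$ be compact and non-empty, and let $S^n$ be the set of products of $n$ of its elements. We say that $S$ \emph{has a joint spectrum} if $\frac1n\kappa(S^n)$ converges in the Hausdorff metric, and we then call the limit $J(S)$. We also put
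$$J_\lambda(S)=\overline{\textstyle\bigcup_{n\geq1}\frac1n\lambda(S^n)}.$$

The main theorem of Breuillard and Sert \cite[Theorems 1.1--1.3]{BS}, which builds on \cite{AMS,Be}, says that $J(S)$ exists and equals $J_\lambda(S)$ when $S$ consists of invertible matrices and acts irreducibly. What their proof uses is that the Zariski closure of $\langle S\rangle$ is reductive. They also treat dominated sets, and a version for hyperbolic groups was later obtained in \cite{CRS}. They leave three problems open: to remove complete reducibility, to allow non-invertible matrices, and to estimate the speed of convergence. This paper addresses all three.

Our first result identifies the connected Zariski closures for which the limit always exists. Representations of algebraic groups are understood to be rational.

\begin{theorem}[classification]\label{class}
For a connected complex linear algebraic group $G$, the following are equivalent.
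\begin{enumerate}
\item[(i)] For every compact $S\subset G$ generating a Zariski-dense subgroup and every representation $\rho$ of $G$, the set $\rho(S)$ has a joint spectrum.
\item[(ii)] $G\cong H\times N$, where $N$ is unipotent and $H$ is of one of three types:
\begin{enumerate}
\item[(I)] a reductive group;
\item[(II)] $\C\rtimes T$, where a torus $T$ acts through a non-trivial character $\chi_+$;
\item[(III)] $\C^2\rtimes T$, where a torus $T$ acts through non-trivial characters $\chi_+,\chi_-$ with $\chi_+^p\chi_-^q=1$ for some integers $p,q\geq1$.
\end{enumerate}
\end{enumerate}
If \textup{(ii)} fails, then \textup{(i)} fails for some finite $S$ and faithful $\rho$. If \textup{(ii)} holds, then $J(\rho(S))=J_\lambda(\rho(S))$ for all $S$ and $\rho$ as in \textup{(i)} if and only if $H$ is of type \textup{(I)}.
\end{theorem}

Type (I) with $N$ trivial is the case covered by \cite{BS}. In types (II) and (III) the limit is of a different nature. It records the extreme heights of paths in the Lie algebra of the torus (Lemma \ref{paths}). One example of type (II) was computed in \cite[Example 3.8]{BS}.

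The next theorem needs no connectedness and allows singular matrices. Set $\pi_r=\Lambda^1\otimes\dots\otimes\Lambda^r$, the tensor product of the first $r$ exterior powers of $\C^d$.

\begin{theorem}[existence]\label{exist}
A compact set $S\subset\M_d(\C)$ has a joint spectrum, equal to $J_\lambda(S)$, in each of the following cases.
\begin{enumerate}
\item[(a)] $\pi_r(S)$ acts completely reducibly for $r=1,\dots,d$.
\item[(b)] $S\subset\GL_d(\C)$ and $\max_{g\in S^n}\|\Ad(g)|_{\fu}\|\leq e^{o(n)}$, where $\fu$ is the Lie algebra of the unipotent radical of the Zariski closure of $\langle S\rangle$.
\end{enumerate}
\end{theorem}

Each case contains \cite[Theorem 1.1]{BS}. Case (a) also applies when the semigroup generated by $S$ is Zariski-dense in $\M_d(\C)$, or in the variety of matrices of rank at most $s$. It was considered likely in \cite[\S1]{BS} that irreducibility alone suffices for non-invertible matrices. This is false from dimension three on.

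\begin{theorem}[critical dimension]\label{dim}
Every compact subset of $\GL_2(\C)$ has a joint spectrum. For every $d\geq3$ there is a set $S$ of four upper triangular matrices in $\GL_d(\R)$ with
\begin{equation}\label{gap}
\liminf_{n\to\infty}\max_{g\in S^n}a_2(g)^{1/n}\leq500,\qquad\limsup_{n\to\infty}\max_{g\in S^n}a_2(g)^{1/n}\geq1000.
\end{equation}
There is also a finite set $S\subset\M_d(\R)$ acting irreducibly on $\C^d$ and satisfying \eqref{gap}. Neither set has a joint spectrum.
\end{theorem}

In the reductive case, a vector reached at one length is approximately reached at all much larger lengths, by repeating a word. A unipotent radical can detect a single excursion that lasts as long as the whole word, and repetition does not reproduce such an excursion. We arrange that cancellation along the excursion is possible at some scales and impossible at others. As in the work of Bochi and Morris on the lower spectral radius \cite{BM,Mo2}, a dense set of parameters with exact cancellation is combined with Baire's theorem.

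\begin{center}$*\quad*\quad*$\end{center}

We turn to the speed of convergence, which is Question 1 of \cite[\S7]{BS}. It has been studied for the joint spectral radius in \cite{Mo1,BG}. Let $G$ be a connected reductive real Lie group in the sense of \cite{BS}, with Cartan and Jordan projections $\kappa,\lambda:G\to\fa^+$ and open Weyl chamber $\fa^{++}$. Distances in $\fa$ are Euclidean. If a compact set $S\subset G$ generates a Zariski-dense subgroup, then $\frac1n\kappa(S^n)$ and $\frac1n\lambda(S^n)$ converge to a convex set $J(S)$, and each $x\in J(S)$ satisfies $\kappa(b_1\cdots b_n)=nx+o(n)$ for some $b\in S^\N$ \cite[Theorems 1.3, 1.4]{BS}. We replace $o(n)$ by $O(1)$ away from the boundary.

\begin{theorem}[speed]\label{speed}
Let $G$ and $S$ be as above.
\begin{enumerate}
\item $\kappa(S^n)$ lies within bounded distance of $nJ(S)$. For every compact subset $K$ of the relative interior of $J(S)$ there is $C$ such that each $x\in K$ admits $b\in S^\N$ and $g_n\in S^n$ with
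$$\|\kappa(b_1\cdots b_n)-nx\|\leq C,\qquad\|\lambda(g_n)-nx\|\leq C\qquad(n\geq1).$$
\item If $J(S)\subset\fa^{++}$, then $\frac1n\kappa(S^n)$ and $\frac1n\lambda(S^n)$ are at Hausdorff distance $O(1/n)$ from $J(S)$.
\item For every sequence $\eps_n\to0$ there is such a set $S$, with three elements, in $G=\R_{>0}\cdot\SL_2(\C)$, for which both Hausdorff distances exceed $\eps_n$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Part (2) is proved by cutting a long word and reassembling a bounded number of pieces. This idea goes back to Burago's work on periodic metrics \cite{Bu}, and we carry it out with Alon's necklace theorem \cite{Al}.

Section \ref{prelim} collects elementary lemmas. Section \ref{pos} proves the existence statements in Theorems \ref{class}--\ref{dim}, and Section \ref{neg} the non-existence statements. Theorem \ref{speed} is proved in Section \ref{rate}. Section \ref{further} lists some open cases.

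\section{Traces and unipotent products}\label{prelim}

We use Hermitian norms, and $\sr$ denotes the spectral radius. The sums of the first $k$ coordinates of $\kappa(g)$ and $\lambda(g)$ are $\log\|\Lambda^kg\|$ and $\log\sr(\Lambda^kg)$. Multiplying $g$ on either side by an invertible $u$ moves each coordinate of $\kappa(g)$ by at most $\log\max(\|u\|,\|u^{-1}\|)$. In a compact metric space, non-empty compact sets $X_n$ converge to $X$ if and only if every point of $X$ is a limit of points $x_n\in X_n$ and every subsequential limit of such points lies in $X$.

Our first lemma is Burnside's classical trace argument. It plays the role that \cite{AMS} plays in \cite{BS}.

\begin{lemma}\label{trace}
Let $\mathcal A$ be a semisimple unital algebra of real or complex matrices, spanned by a finite set $F$. There is $c>0$ such that every $x\in\mathcal A$ has $\sr(xf)\geq c\|x\|$ for some $f\in F$.
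\end{lemma}

\begin{proof}
The kernel of the form $\tr(xy)$ on $\mathcal A$ is an ideal. All powers of its elements are traceless, so it is a nil ideal and hence zero. Thus $\max_{f\in F}|\tr(xf)|$ is a norm on $\mathcal A$, and it is at most a constant times $\max_{f\in F}\sr(xf)$.
\end{proof}

\begin{lemma}\label{unip}
If $u_1,\dots,u_n$ lie in a unipotent subgroup of $\GL_d(\C)$ and have norm at most $M$, then $u=u_1\cdots u_n$ satisfies $\log\|u^{\pm1}\|\leq C_d\log(2nM)$.
\end{lemma}

\begin{proof}
Expand $\prod(1+(u_i-1))$. Terms with $d$ or more factors $u_i-1$ vanish, which bounds $\|u\|$. Since $\det u=1$, we have $\|u^{-1}\|\leq\|u\|^{d-1}$.
\end{proof}

\begin{lemma}\label{dense}
Every non-empty open subset $O$ of a connected Lie group contains a finite set that generates a dense subgroup.
\end{lemma}

\begin{proof}
Take $c\in O$ and the elements $c\exp X_i$ and $c\exp(\sqrt2X_i)$, where $(X_i)$ is a real basis of the Lie algebra made of short vectors.
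\end{proof}

We write complex linear algebraic groups as $U\rtimes L$, with $U$ the unipotent radical and $L$ reductive \cite{Mos}.

\section{Existence of limits}\label{pos}

\subsection{Proof of Theorem \ref{exist}}
(a) Let $h\in S^m$, and let $p_n\in S^n$ be the product of the first $n$ letters of the periodic word $hhh\cdots$. If $j=\lfloor n/m\rfloor$, then for every $k$
$$C^{-1}\|\Lambda^kh^{j+1}\|\leq\|\Lambda^kp_n\|\leq C\|\Lambda^kh^j\|.$$
So $\|\Lambda^kp_n\|^{1/n}\to\sr(\Lambda^kh)^{1/m}$. As coordinates are in decreasing order, this gives $\frac1n\kappa(p_n)\to\frac1m\lambda(h)$, including the coordinates equal to $-\infty$. Hence every point of $J_\lambda(S)$ is a limit of points of $\frac1n\kappa(S^n)$.

For the converse, let $\Gamma$ be the monoid generated by $S$. The span of $\pi_r(\Gamma)$ is a semisimple algebra. Choose a finite $F\subset\Gamma$ whose image spans it for every $r\leq d$. Let $g\in S^n$ have rank $r\geq1$. Lemma \ref{trace} gives $f\in F$ with
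$$\prod_{k=1}^r\frac{\sr(\Lambda^k(gf))}{\|\Lambda^kg\|}=\frac{\sr(\pi_r(gf))}{\|\pi_r(g)\|}\geq c.$$
Each factor on the left is bounded above, so each is also bounded below. Therefore the first $r$ coordinates of $\lambda(gf)$ and $\kappa(g)$ differ by $O(1)$, and the others are $-\infty$ in both vectors. If $g=0$, then $\lambda(g)=\kappa(g)$. Since $gf\in S^{n+O(1)}$, all subsequential limits lie in $J_\lambda(S)$.

(b) Let $U\rtimes L$ be the Zariski closure, and write its elements as $g=u(g)\ell(g)$. For $g=s_1\cdots s_n$ we have
\begin{equation}\label{collect}
u(g)=\prod_{i=1}^n\ell(s_1\cdots s_{i-1})\,u(s_i)\,\ell(s_1\cdots s_{i-1})^{-1}.
\end{equation}
The group $U$ acts trivially on the graded space of the lower central series of $\fu$, and this space is isomorphic to $\fu$ as an $L$-module. Hence $\|\Ad\ell(\gamma)|_\fu\|\leq C\|\Ad\gamma|_\fu\|$ for all $\gamma\in U\rtimes L$. Since $\exp$ is polynomial on $\fu$, the factors in \eqref{collect} have norm $e^{o(n)}$. By Lemma \ref{unip}, $\kappa(g)=\kappa(\ell(g))+o(n)$ uniformly on $S^n$. Moreover $\lambda(g)=\lambda(\ell(g))$, because $U$ acts trivially on the composition factors of $\C^d$. Finally $\ell(S)$ generates a Zariski-dense subgroup of the reductive group $L$, so (a) applies to it. \qed

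\begin{remark}
Suppose that the semigroup generated by $S$ is Zariski-dense in the matrices of rank at most $s$. The span of its image under $\pi_r$ is then an ideal in the semisimple algebra spanned by $\pi_r(\GL_d(\C))$. So (a) holds, as claimed in the introduction.
\end{remark}

\subsection{Groups of types (II) and (III)}
Let $H$ be such a group, with $T=(\C^*)^r$. We write the argument for type (III). For type (II), omit everything with index $-$. For $g=(x_+,x_-)\tau\in H$ put
$$\rho_\pm(g)=\begin{pmatrix}\chi_\pm(\tau)&x_\pm\\0&1\end{pmatrix},\qquad\nu_\pm(g)=\log\max(1,|\chi_\pm(\tau)|,|x_\pm|).$$
Let $\Log g=(\log|\tau_i|)_i\in\R^r$ and $\Phi=(\Log,\nu_+,\nu_-)$. There is a non-zero linear form $h$ on $\R^r$ with $\log|\chi_+|=h\circ\Log$ and $\log|\chi_-|=-c\,h\circ\Log$, where $c=p/q>0$.

\begin{lemma}\label{tropical}
For every representation $\rho$ of $H$ there is a continuous positively homogeneous map $\psi$ with $\kappa(\rho(g))=\psi(\Phi(g))+O(1)$ on $H$.
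\end{lemma}

\begin{proof}
Using exterior powers, it is enough to treat $\log\|\rho(g)\|$. Fix a large $C$. Multiply $g$ on both sides by translations whose coordinates have modulus $C$. With suitable arguments, this replaces $|x_\pm|$ by $|x_\pm|+C+C|\chi_\pm(\tau)|$. It changes $\Phi(g)$ and $\log\|\rho(g)\|$ by $O_C(1)$. So we may assume that $|x_\pm|\geq C$ and $\nu_\pm(g)=\log|x_\pm|$.

We have $\rho(g)=\exp(x_+X_++x_-X_-)\rho(\tau)$, where the nilpotent operator $X_\pm$ shifts weights by $\chi_\pm$. In a basis of weight vectors, each entry of $\rho(g)$ is therefore a character of $\tau$ times a polynomial whose monomials $x_+^ix_-^j$ all have the same value of $i-cj$. As $c>0$, one of these monomials is divisible by all the others, and it dominates their sum when $C$ is large. So $\log\|\rho(g)\|$ is, up to $O(1)$, the maximum of finitely many linear forms in $\Phi(g)$.
\end{proof}

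Given a compact $S\subset H$, let $\mathcal P$ be the set of Lipschitz paths $\gamma:[0,1]\to\R^r$ with $\gamma(0)=0$ whose derivative lies almost everywhere in the convex hull of $\Log S$. It is compact for uniform convergence.

\begin{lemma}\label{paths}
Suppose that each $\rho_\pm(S)$ contains two non-commuting elements. Then $\frac1n\Phi(S^n)$ converges to
$$\{(\gamma(1),\ \max h\circ\gamma,\ -c\min h\circ\gamma):\gamma\in\mathcal P\}.$$
\end{lemma}

\begin{proof}
To a word $g=s_1\cdots s_n$ attach the polygonal path $\gamma_g\in\mathcal P$ with $\gamma_g(i/n)=\frac1n\Log(s_1\cdots s_i)$. We have
\begin{equation}\label{sum}
x_\pm(g)=\sum_i\chi_\pm(s_1\cdots s_{i-1})\,x_\pm(s_i).
\end{equation}
Consequently every subsequential limit of points of $\frac1n\Phi(S^n)$ has the form $(\gamma(1),M,-cm)$, where $\gamma\in\mathcal P$ and
\begin{equation}\label{sandwich}
\min h\circ\gamma\leq m\leq\min(0,h(\gamma(1))),\qquad\max(0,h(\gamma(1)))\leq M\leq\max h\circ\gamma.
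\end{equation}
In type (II) we take $m=\min h\circ\gamma$. On each component of $\{t:h(\gamma(t))\notin[m,M]\}$, replace $\gamma$ by its chord. The new path lies in $\mathcal P$ by convexity and has the same endpoint. Its extreme heights are $m$ and $M$. So the limit belongs to the stated set.

Conversely, let $\gamma\in\mathcal P$ have extreme heights $m\leq0\leq M$. Approximate $\gamma$ by polygonal paths whose slopes are finite convex combinations of points of $\Log S$. This yields words of length $n-4$ (or $n-2$ in type (II)) whose paths tend to $\gamma$. Choose $s_\pm,s_\pm'\in S$ whose images under $\rho_\pm$ do not commute. Insert $s_+,s_+'$ at a position of maximal height and $s_-,s_-'$ at a position of minimal height, each pair in an order to be chosen.

By \eqref{sum}, reversing the first pair changes $x_+$ by an amount of modulus $e^{nM+o(n)}$, and $x_-$ by at most $e^{o(n)}$. Reversing the second changes $x_-$ by an amount of modulus $e^{-ncm+o(n)}$, and $x_+$ by at most $e^{o(n)}$. So one of the choices gives both $\nu_+\geq nM-o(n)$ and $\nu_-\geq-ncm-o(n)$. (If $M$ or $m$ is zero, the corresponding inequality is automatic.) The opposite inequalities follow from \eqref{sum}.
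\end{proof}

\subsection{The existence statements in Theorems \ref{class} and \ref{dim}}
Let $G=H\times N$ be as in (ii). By Lemma \ref{unip}, projecting $g\in S^n$ to $H$ changes $\kappa(\rho(g))$ by $O(\log n)$. It does not change $\lambda(\rho(g))$. So we may assume that $G=H$. In type (I), Theorem \ref{exist}(a) applies. In types (II) and (III), the groups $\rho_\pm(H)$ are non-abelian, so Zariski density gives the hypothesis of Lemma \ref{paths}. Together with Lemma \ref{tropical}, this proves (i).

In types (II) and (III), take an $S$ that contains $\tau^{\pm1}$, where $\tau\in T$ and $|\chi_+(\tau)|>1$. Then $\mathcal P$ contains a closed path of positive maximal height $M$, so $(M,-M)\in J(\rho_+(S))$. This point is not in $J_\lambda(\rho_+(S))$, because every $\rho_+(g)$ has the eigenvalue $1$. This proves the last assertion of Theorem \ref{class}.

Now let $S\subset\GL_2(\C)$ be compact. If $S$ is irreducible or commutative, Theorem \ref{exist}(b) applies. Otherwise $S$ is conjugate to a non-commutative subset of the upper triangular group. That group is of type (II) with $\rho_+(g)=g/g_{22}$, and Lemmas \ref{tropical} and \ref{paths} apply. \qed

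\section{Non-existence of limits}\label{neg}

\subsection{A category argument}
Let $G$ be a complex linear algebraic group. Let $S_t\subset G$ be a finite set whose elements depend continuously on a parameter $t$ in a non-empty complete metric space. Consider a function $\Psi(g)=\psi(\kappa(\rho_1(g)),\dots,\kappa(\rho_k(g)))$, where the $\rho_j$ are representations and $\psi$ is continuous and positively homogeneous. Put
$$M_n(t)=\tfrac1n\max_{g\in S_t^n}\Psi(g).$$

\begin{lemma}\label{baire}
Let $\alpha<\beta$. Suppose that $\liminf M_n(t)\leq\alpha$ for a dense set of $t$, and that $\limsup M_n(t)\geq\beta$ for a dense set of $t$. Then both inequalities hold for a residual set of $t$. For such $t$, there is a faithful representation $\sigma$ such that $\sigma(S_t)$ has no joint spectrum.
\end{lemma}

\begin{proof}
The $M_n$ are continuous, so each inequality defines a $G_\delta$ set. The first claim follows from Baire's theorem.

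Add a faithful representation to the list, choose an integer $Q>\max_j\dim\rho_j$, and let $\sigma$ be the direct sum of $Q^{j-1}$ copies of $\rho_j$ for each $j$. Then $\kappa(\sigma(g))$ is obtained from the vectors $\kappa(\rho_j(g))$ by repeating, merging and sorting their coordinates. This map on tuples of ordered vectors is continuous, homogeneous and proper. It is also injective: the base $Q$ digits of the multiplicity of a number in the merged vector are its multiplicities in the original vectors. So it is a homeomorphism onto a closed set. Hence $M_n(t)$ is the maximum of a fixed continuous function over $\frac1n\kappa(\sigma(S_t)^n)$, and these sets cannot converge.
\end{proof}

\subsection{Four triangular matrices}
We complete the proof of Theorem \ref{dim}. Let $\theta=10^6$. For $t\in\R$ put $S_t=\{a,b_t,u_1,u_{-\sqrt2}\}$, where
$$a=\begin{pmatrix}\theta&0&0\\0&1&0\\0&0&\theta^{-1}\end{pmatrix},\quad b_t=\begin{pmatrix}1&0&(\theta-1)t\\0&1&\theta-1\\0&0&\theta\end{pmatrix},\quad u_s=\begin{pmatrix}1&0&s\\0&1&0\\0&0&1\end{pmatrix}.$$
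For $t$ in the dense set $\sqrt2\,\N-\N$, the matrix $u_{-t}$ is a word in $u_1$ and $u_{-\sqrt2}$, and
$$a^ku_{-t}b_t^k=\begin{pmatrix}\theta^k&0&-t\theta^k\\0&1&\theta^k-1\\0&0&1\end{pmatrix}\in S_t^{2k+O(1)}.$$
This matrix has norm $O(\theta^k)$ and a $2\times2$ minor equal to $\theta^k(\theta^k-1)$. So its second singular value is at least a constant times $\theta^k=1000^{2k}$, and the second inequality in \eqref{gap} holds.

We now prove the first inequality for almost every $t$. Let $g=s_1\cdots s_n$ be a word with $i$ letters $a$ and $j$ letters $b_t$. For $0\leq m\leq n$, let $i_m$ and $j_m$ count these letters in $s_{m+1}\cdots s_n$. Set $f_m=i-i_m+j_m$ and $e_m=f_m-i_m$. Then
$$g=\begin{pmatrix}\theta^i&0&x\\0&1&y\\0&0&\theta^{j-i}\end{pmatrix},\qquad x=\sum_m(s_m)_{13}\,\theta^{e_m},\qquad\theta^iy=\sum_m(s_m)_{23}\,\theta^{f_m}.$$
The non-zero $2\times2$ minors are among $\theta^i,\theta^j,\theta^{j-i},-x,\theta^iy$. Since $f_n=i$, $f_0=j$ and $e_m\leq f_m$, we get $\|\Lambda^2g\|\leq C_t\,n\,\theta^{\max f}$.

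Write $x=tP+Q$, where $P=(\theta-1)\sum_{s_m=b_t}\theta^{e_m}$, and $P,Q$ depend only on the word. The set of $t$ with $|x|<5^{-n}P$ has measure at most $2\cdot5^{-n}$, and there are $4^n$ words. By the Borel--Cantelli lemma, for almost every $t$ and all large $n$, every word of length $n$ has $|x|\geq5^{-n}P$.

The increment $e_m-e_{m-1}$ is $2$ if $s_m=a$, is $-1$ if $s_m=b_t$, and is $0$ otherwise. So the last maximum of $e$ occurs either at $n$, where $e_n=i$, or just before a letter $b_t$. Hence $\max(\theta^i,P)\geq\frac12\theta^{\max e}$, and $\|g\|\geq\frac125^{-n}\theta^{\max e}$. For every $m$,
$$3(f_m-\max e)\leq2(f_m-e_m)+(f_m-e_n)=2i_m+(j_m-i_m)\leq n.$$
Therefore $a_2(g)=\|\Lambda^2g\|/\|g\|\leq2C_t\,n\,5^n\theta^{n/3}=2C_t\,n\,500^n$.

Lemma \ref{baire} with $\Psi=\log a_2$ gives \eqref{gap} for a residual set of $t$. For $d>3$, add an identity block. This replaces $a_2(g)$ by a number between $a_2(g)$ and $\max(a_2(g),1)$, so \eqref{gap} persists. To obtain an irreducible set, adjoin the $d^2$ matrix units. Any product involving one of them has $a_2=0$, so \eqref{gap} persists again. Finally, $\max_{S^n}a_2^{1/n}$ is the maximum of the continuous function $e^{x_2}$ on $\frac1n\kappa(S^n)$, so \eqref{gap} rules out a joint spectrum. \qed

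\begin{remark}
The large deviation principle for Cartan vectors proved in \cite{Se} also fails for the uniform measure on these four matrices. Indeed, every attained value of $\frac1n\kappa$ has probability at least $4^{-n}$. A rate function would thus be finite at every subsequential limit point $x$. The large deviation lower bound would then force $\frac1n\kappa(S^n)$ to meet each neighborhood of $x$ for all large $n$, giving Hausdorff convergence.
\end{remark}

\subsection{Solvable groups}
The previous argument adapts to all solvable groups outside our list. The point is to make the expansion large compared with the number of letters.

\begin{proposition}\label{solv}
Let $G=U\rtimes T$, with $T=(\C^*)^r$, fail condition \textup{(ii)}. Then \textup{(i)} fails for a finite set and a faithful representation.
\end{proposition}

\begin{proof}
\emph{Step 1: weights.} Call $a_0\in\R_{>0}^r\subset T$ \emph{generic} if no non-trivial character equals $1$ at $a_0$. Generic elements are dense in $\R_{>0}^r$, and each of their non-zero powers generates a Zariski-dense subgroup of $T$. Decompose $\fu=\fu_+\oplus\fu_0\oplus\fu_-$ according to whether the eigenvalue of $\Ad a_0$ is $>1$, $=1$ or $<1$. We claim that for some generic $a_0$,
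\begin{equation}\label{alt}
\dim\fu_+\geq2\qquad\text{or}\qquad[\fu_+,\fu_-]\neq0.
\end{equation}
If not, then for every generic $a_0$ the spaces $\fu_\pm$ commute and have dimension at most one. The subalgebra $\fu_0$ acts nilpotently on them, hence trivially. So $\exp\fu_0$ is a direct factor of $G$. If both $\fu_\pm$ are non-zero, their weights never exceed $1$ simultaneously at a generic point, so they are negatively proportional. Thus (ii) holds, a contradiction.

Fix $a_0$ satisfying \eqref{alt}, and let $I$ be the set of signs $\epsilon$ with $\fu_\epsilon\neq0$. A $T$-invariant complement of $[\fu,\fu]$ generates $\fu$, so for each $\epsilon\in I$ it contains a weight $\chi_\epsilon$ of $\fu_\epsilon$. We obtain a non-zero homomorphism $\beta_\epsilon:U\to\C$ with $\beta_\epsilon(\tau u\tau^{-1})=\chi_\epsilon(\tau)\beta_\epsilon(u)$, and a representation
$$\rho_\epsilon(u\tau)=\begin{pmatrix}\chi_\epsilon(\tau)&\beta_\epsilon(u)\\0&1\end{pmatrix}.$$

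If $\dim\fu_+\geq2$, choose a non-zero weight vector $X\in\fu_+$ with $\beta_+(e^X)=0$, and put $z(s)=e^{sX}$ and $Y=0$. Otherwise choose non-commuting weight vectors $X\in\fu_+$ and $Y\in\fu_-$, and put $z(s)=e^{sX}e^Ye^{-sX}e^{-Y}$. In both cases $\rho_\epsilon(z(s))=1$ for $\epsilon\in I$, while $\rho(z(s))$ is a non-constant polynomial in $s$ for a fixed faithful representation $\rho$. Let $\mu$ be the weight of $X$, so that $\mu(a_0)>1$.

\emph{Step 2: the sets.} By Lemma \ref{dense} there is a finite symmetric set $F\subset U$, containing $e^X$ and $e^Y$, that generates a dense subgroup $\Delta$ of $U$. Let $D=|F|+2$ and $a=a_0^m$, where $m$ will be large. For $v\in U$ put
$$b_v=va^{-1}v^{-1},\qquad S_v=\{a,b_v\}\cup F.$$
Each $S_v$ generates a Zariski-dense subgroup of $G$. For a word $g=s_1\cdots s_n$, let $h_i$ be the number of letters $a$ minus the number of letters $b_v$ among $s_1,\dots,s_i$. Put $\bar h=\max_{\epsilon\in I}\max_{0\leq i\leq n}\epsilon h_i$.

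The norm of $\Ad(a^{h_i})$ on $\fu$ is $O(e^{C_1m\bar h})$, where $C_1$ depends only on $a_0$. By \eqref{collect} and Lemma \ref{unip},
\begin{equation}\label{upper}
\log\|\rho(g)\|\leq C_0m(\bar h+|h_n|)+O(\log2n).
\end{equation}
Here $C_0$ depends only on $\rho$ and $a_0$, while the error term may depend on $m$ and $v$.

\emph{Step 3: almost every $v$.} The upper right entry of $\rho_\epsilon(g)$ is $P_\epsilon\beta_\epsilon(v)+Q_\epsilon$, where $P_\epsilon,Q_\epsilon$ do not depend on $v$ and
$$P_\epsilon=(1-\chi_\epsilon(a)^{-1})\sum_{s_i=b_v}\chi_\epsilon(a)^{h_{i-1}}.$$
It has modulus less than $D^{-n}|P_\epsilon|$ only if $\beta_\epsilon(v)$ lies in a certain disc of radius $D^{-n}$. These discs, over all words of length $n$, have total area at most $\pi D^{-n}$. So for almost every $v$ and all large $n$, this happens for no word.

The last maximum of $(h_i)$ occurs at $n$ or just before a letter $b_v$. The first minimum occurs at $0$ or just after a letter $b_v$. The terms of the sum in $P_\epsilon$ are positive, and $\|\rho_\epsilon(g)\|\geq\max(1,\chi_\epsilon(a)^{h_n})$. With $c_0=\min_{\epsilon\in I}|\log\chi_\epsilon(a_0)|$, we conclude that
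\begin{equation}\label{lower}
\sum_{\epsilon\in I}\log\|\rho_\epsilon(g)\|\geq c_0m\bar h-n\log D-O(1).
\end{equation}
Also $|\log|\det\rho_+(g)||\geq c_0m|h_n|$. Let $K=C_0/c_0$ and
$$\Psi(g)=\log\|\rho(g)\|-K\Big(\big|\log|\det\rho_+(g)|\big|+\sum_{\epsilon\in I}\log\|\rho_\epsilon(g)\|\Big).$$
By \eqref{upper} and \eqref{lower}, $\limsup M_n(v)\leq K\log D$ for almost every $v$. This bound does not depend on $m$.

\emph{Step 4: $v\in\Delta$.} Now $a^{-k}=v^{-1}b_v^kv$ is a word of length $k+O(1)$ in $S_v$. Since $a^ke^Xa^{-k}=e^{\mu(a)^kX}$, the element $z(\mu(a)^k)$ is a word of length between $k$ and $4k+O(1)$. On it, $\Psi\geq km\log\mu(a_0)-O(1)$. Hence $\limsup M_n(v)\geq\frac m4\log\mu(a_0)$. This exceeds $K\log D$ for large $m$, and Lemma \ref{baire} applies.
\end{proof}

\subsection{A semigroup preserving the disc}
For $|\zeta|=1$ consider the following elements of $\SL_2(\C)$:
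$$A=\frac1{\sqrt2}\begin{pmatrix}1&0\\1&2\end{pmatrix},\qquad B=\frac1{\sqrt2}\begin{pmatrix}1&1\\0&2\end{pmatrix},\qquad R=R_\zeta=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix}.$$
They act by $z\mapsto z/(z+2)$, $z\mapsto(z+1)/2$ and $z\mapsto\zeta^2z$, and they map the closed unit disc into itself. For a word $W$ in these letters, possibly empty, put $[W]=|W_{22}|$. Let $h(W)$ be the number of letters $A$ minus the number of letters $B$.

\begin{lemma}\label{disc}
\begin{enumerate}
\item $[W]\geq2^{|h(W)|/2}$ and $\|W\|\leq3[W]$. If $W$ has length $n$ and no letter $R$, then $[W]\geq2^{n/2}$.
\item If $\zeta$ has finite odd order, there is $\delta\in(0,1]$ with $[WW']\geq\delta[W][W']$ for all words $W,W'$.
\item If $\zeta^q=i$, the sequence $A^kR^qB^k$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z=W(0)=W_{12}/W_{22}$, so that $|z|\leq1$. Multiplying $W$ on the left by $A$, $B$ or $R$ multiplies $[W]$ by $|z+2|/\sqrt2$, $\sqrt2$ or $1$ respectively. Hence $[W]\geq2^{-h(W)/2}$. Transposition reverses a word, exchanges $A$ and $B$, and preserves $[W]$. So $[W]\geq2^{h(W)/2}$ as well. We also get $|W_{12}|,|W_{21}|\leq[W]$, and then $|W_{11}|\leq2[W]$ from $\det W=1$. This gives the norm bound. If $R$ does not occur, $z$ stays in $[0,1]$ and every factor is at least $\sqrt2$.

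(2) Let $Z=\langle\zeta\rangle$, and let $\Omega$ be the convex hull of $Z$ and the disc $\{|z|\leq r\}$, with $r<1$. Clearly $B$ and $R$ preserve $\Omega$. We claim that $A$ does too if $r$ is close to $1$. If $|z|\leq r$, then $|A(z)|\leq r$. For $r$ close to $1$, the other points of $\Omega$ lie within $\sqrt{1-r^2}$ of $Z$. As $-1\notin Z$, they satisfy $|z+2|\geq1+\eta$ with $\eta>0$ independent of $r$. So $|A(z)|\leq(1+\eta)^{-1}\leq r$, proving the claim.

It follows that $W^T(0)$ and $W'(0)$ lie in $\Omega$. Now
$$(WW')_{22}=W_{22}W'_{22}\big(1+W^T(0)W'(0)\big).$$
The points of $\Omega$ of modulus one are those of $Z$, so $1+zz'$ does not vanish on the compact set $\Omega\times\Omega$.

(3) Direct multiplication gives $A^kR^qB^k=i\,2^{-k}\begin{pmatrix}1&2^k-1\\2^k-1&1-2^{k+1}\end{pmatrix}$.
\end{proof}

The parameters $\zeta$ in (2) are dense in the unit circle, and so are those in (3).

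\subsection{Non-solvable groups}

\begin{proposition}\label{nonsolv}
Let $G=U\rtimes L$ be connected, with $L$ non-abelian and acting non-trivially on $U$. Then \textup{(i)} fails for a finite set and a faithful representation.
\end{proposition}

\begin{proof}
\emph{Step 1: two representations.} Since $L$ is reductive, it acts non-trivially on $V=U/[U,U]$. Write $\bar u$ for the image of $u\in U$ in $V$, and let
$$\rho(u\ell)=\begin{pmatrix}\ell|_V&\bar u\\0&1\end{pmatrix}.$$
There are a root homomorphism $\phi:\SL_2(\C)\to L$ and a central element $\omega\in L$ such that $a=\omega\phi(A)$ has an eigenvalue on $V$ of modulus $\nu>1$. Indeed, if $[L,L]$ acts non-trivially on $V$, then so does some root $\SL_2$, and we take $\omega=1$. Otherwise the central torus acts non-trivially, and any $\phi$ will do. Put $b=\omega^{-1}\phi(B)$, and choose $z\in U$ such that $\bar z$ is a corresponding eigenvector of $a$.

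Let $p$ be the total dimension of the positive weight spaces of $\Ad_L\circ\phi$. Let $\pi=\Lambda^p\Ad_L$, viewed as a representation of $G$. It is trivial on $U$ and on $\omega$. The highest weight $m\geq1$ of $\pi\circ\phi$ has multiplicity one. Choose a Hermitian product invariant under $\phi(\mathrm{SU}(2))$. Let $\xi$ be the unit vector corresponding to $e_2^m$ in the summand $\mathrm{Sym}^m\C^2$, and put $f=\langle\cdot,\xi\rangle$. By Lemma \ref{disc}(1), with $C_1=3^m$,
$$|f(\pi\phi(W)\xi)|=[W]^m,\qquad\|\pi\phi(W)\|=\|W\|^m\leq C_1[W]^m.$$

\emph{Step 2: Zariski-dense generators.} Put $\theta=1/(2C_1)$. As $s\to+\infty$, the operator $s^{-m}\pi\phi(\diag(s^{-1},s))$ tends to the projection $P=f(\cdot)\xi$. So we can fix $s\geq12$ for which the open set
$$O=\{c\in L:\|s^{-m}\pi(c)-P\|<\theta/(8C_1)\}$$
is non-empty. By Lemma \ref{dense}, choose finite sets $F_L\subset O$ and $F_U\subset U$ generating dense subgroups of $L$ and $U$, with $z\in F_U$. Then
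$$S_\zeta=\{a,b,\phi(R_\zeta)\}\cup F_L\cup F_U$$
generates a dense subgroup of $G$ for every $\zeta$.

Let $\mathcal C=\{x:\|x-Px\|\leq\theta|f(x)|\}$. For $x\in\mathcal C$ and $y=\pi\phi(W)x$ we have
$$|f(y)|\geq\tfrac12[W]^m|f(x)|,\qquad\|y\|\leq4C_1|f(y)|.$$
For $c\in O$, the vector $s^{-m}\pi(c)y$ is therefore within $\frac\theta2|f(y)|$ of $f(y)\xi$. Hence $\pi(c)y\in\mathcal C$ and $|f(\pi(c)y)|\geq3[W]\,|f(x)|$.

The image in $L$ of a word $g\in S_\zeta^n$ has the form $w_0c_1w_1\cdots c_kw_k$, where $c_j\in F_L$ and $w_j=\omega^{h(W_j)}\phi(W_j)$ for words $W_j$ in $A,B,R$. Applying the above estimates from right to left, starting with $x=\xi$, we get
\begin{equation}\label{pingpong}
\log\|\pi(g)\|\geq k+\sum_j\log[W_j]-1.
\end{equation}

\emph{Step 3: odd order.} By Lemma \ref{disc}(1) there is $K$, independent of $\zeta$, such that $\log\|c|_V\|\leq K$ for $c\in F_L$ and
$$\log\|\omega^{h(W)}\phi(W)|_V\|\leq K(1+\log[W])$$
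for all words $W$. Let $\zeta$ have odd order. By Lemma \ref{disc}(1) and (2), every prefix $W'$ of $W_j$ has $[W']\leq\delta^{-1}[W_j]$. So, by \eqref{pingpong}, the linear part on $V$ of every prefix of $g$ has logarithmic norm at most
$$K\Big(2k+1+\sum_j\log[W_j]+\log\delta^{-1}\Big)\leq2K\log\|\pi(g)\|+O(1).$$
The translation part of $\rho(g)$ is a sum of at most $n$ images of vectors $\bar u$, $u\in F_U$, under such linear parts. Therefore
$$\Psi(g):=\log\|\rho(g)\|-2K\log\|\pi(g)\|\leq\log n+O(1),$$
and $\limsup M_n(\zeta)\leq0$.

\emph{Step 4: $\zeta^q=i$.} The word $g_k=a^kz\,\phi(R)^qb^k$ has length $2k+q+1$. By Lemma \ref{disc}(3), $\pi(g_k)$ is bounded. The translation part of $\rho(g_k)$ has norm $\nu^k\|\bar z\|$. So $\limsup M_n(\zeta)\geq\frac12\log\nu>0$, and Lemma \ref{baire} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{class}]
Suppose that $G=U\rtimes L$ fails (ii). Then $L$ acts non-trivially on $U$. If $L$ is abelian, it is a torus and Proposition \ref{solv} applies. Otherwise Proposition \ref{nonsolv} applies.
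\end{proof}

\section{Speed of convergence}\label{rate}

Here $G$ is a connected reductive real Lie group, and $S\subset G$ is compact and generates a Zariski-dense subgroup. The semigroup $\Gamma$ generated by $S$ is then Zariski-dense too, and $\lambda(S^n)\subset nJ(S)$ by the spectral radius formula. We use two facts from \cite{BS}. Recall that a compact $\Sigma\subset G$ is \emph{$G$-dominated} if $\frac1n\kappa(\Sigma^n)$ stays in a compact subset of $\fa^{++}$ for large $n$.

\smallskip\noindent
(F1) If $\Sigma$ is $G$-dominated, then $\kappa(uv)=\kappa(u)+\kappa(v)+O(1)$ and $\lambda(u)=\kappa(u)+O(1)$, uniformly for $u,v$ in the semigroup generated by $\Sigma$ \cite[Lemmas 2.15, 2.16 and Propositions 2.17, 4.8]{BS}.

\smallskip\noindent
(F2) Any finitely many points of the relative interior of $J(S)$ can be approximated arbitrarily well by vectors $\lambda(\gamma_i)/n_i$, where $\gamma_i\in S^{n_i}$ and the set $\{\gamma_i\}$ is a Schottky family, hence $G$-dominated \cite[Lemma 5.11 and Proposition 4.8]{BS}.

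\subsection{Correcting words of fixed length}

\begin{lemma}\label{fixed}
There are $n_0$ and $C$ such that every $g\in G$ has $\|\lambda(gf)-\kappa(g)\|\leq C$ for some $f\in S^{n_0}$.
\end{lemma}

\begin{proof}
Let $\omega_i$ be the highest weights of the distinguished representations attached to the simple roots \cite[\S2.10.4]{BS}. Their sum $\omega$ is the highest weight of an absolutely irreducible representation $(\pi,V)$. For a suitable norm, $\log\|\pi(g)\|=\omega(\kappa(g))$ and $\log\sr(\pi(g))=\omega(\lambda(g))$. The same formulas hold for each $\omega_i$.

Let $E_n$ be the span of $\pi(S^n)$. Its dimension is non-decreasing, hence constant from some $n_0$ on. Then $\pi(g)E_{n_0}=E_{n_0+k}$ for all $g\in S^k$. So $\pi(gg')E_{n_0}=\pi(g'g)E_{n_0}$ for all $g,g'\in\Gamma$, and by Zariski density for all $g,g'\in G$. Thus $E_{n_0}$ is stable under left multiplication by $\pi([G,G])$. This group spans $\End(V)$ by Burnside's theorem, since the center of $G$ acts by scalars. As $E_{n_0}$ contains an invertible element, $E_{n_0}=\End(V)$.

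Lemma \ref{trace} now gives $f\in S^{n_0}$ with $\omega(\lambda(gf)-\kappa(g))\geq-O(1)$. Each $\omega_i(\lambda(gf)-\kappa(g))$ is bounded above by submultiplicativity, so each is bounded. The central component of $\lambda(gf)-\kappa(g)$ is that of $\lambda(f)$, which is bounded too.
\end{proof}

\subsection{Proof of Theorem \ref{speed}}
(1) By Lemma \ref{fixed}, $\kappa(S^n)$ lies within bounded distance of $(n+n_0)J(S)$, hence of $nJ(S)$.

Let $\mathfrak b$ be the vector space parallel to the affine hull of $J(S)$. By convexity and (F2), choose a finite $G$-dominated set of elements $\gamma_i\in S^{n_i}$ such that the convex hull of the $\lambda(\gamma_i)/n_i$ is a neighborhood of $K$ in that affine hull. There is then $\delta>0$ such that for all $x\in K$ and $v\in\mathfrak b$, some $i$ satisfies
\begin{equation}\label{steer}
\langle\lambda(\gamma_i)-n_ix,\,v\rangle\leq-\delta\|v\|.
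\end{equation}
Fix $x\in K$. For a word $w$ in the $\gamma_i$, of length $|w|$ in $S$, put $E(w)=\lambda(w)-|w|x\in\mathfrak b$. By (F1),
$$\|E(w\gamma_i^p)-E(w)-p(\lambda(\gamma_i)-n_ix)\|\leq C_1,$$
with $C_1$ independent of $w,i,p$ and $x$. Fix $p\geq(C_1+1)/\delta$. Start with the empty word, and repeatedly replace $w$ by $w'=w\gamma_i^p$, where $i$ is given by \eqref{steer} for $v=E(w)$. The increment $E(w')-E(w)$ has norm at most some $D$ independent of $x$, and
$$\|E(w')\|^2\leq\|E(w)\|^2-2\|E(w)\|+D^2.$$
By induction, $\|E(w)\|\leq D^2/2+D$ at every stage.

Let $b\in S^\N$ be the resulting infinite word. Each of its prefixes differs from one of the words $w$ by boundedly many letters. So (F1) gives $\kappa(b_1\cdots b_n)=nx+O(1)$, uniformly in $x\in K$. For $n>n_0$ take $g_n=b_1\cdots b_{n-n_0}f$, with $f$ given by Lemma \ref{fixed}. For $n\leq n_0$ any $g_n\in S^n$ will do.

(2) Now $S$ is $G$-dominated, so (F1) holds on $\Gamma$. In view of (1), it suffices to find, for each $x\in J(S)$ and each $n$, an element $g\in S^n$ with $\kappa(g)=nx+O(1)$.

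Alon's theorem \cite{Al} states the following. Given $k$ non-atomic probability measures on an interval and an integer $q\geq1$, one can cut the interval into at most $k(q-1)+1$ subintervals and divide these into $q$ families, each having mass $1/q$ for every measure. In particular, one of the families consists of at most $k$ intervals.

Choose $q$ large and $w=s_1\cdots s_{qn}\in S^{qn}$ with $\|\kappa(w)/q-nx\|\leq1$. Let $\varphi:[0,qn]\to\fa$ interpolate linearly the values $\varphi(j)=\kappa(s_1\cdots s_j)$. Its coordinates $\varphi_l$ are $L$-Lipschitz, where $L$ depends only on $S$. Apply Alon's theorem to the normalizations of $dt$ and of the measures $(\varphi_l'+L+1)\,dt$. We obtain at most $\dim\fa+1$ intervals, of total length $n$, over which the increments of $\varphi$ add up to $\kappa(w)/q$.

Round the endpoints to integers and concatenate the corresponding subwords of $w$. By (F1), $\kappa(s_{i+1}\cdots s_j)=\varphi(j)-\varphi(i)+O(1)$. By (F1) again, the concatenation has Cartan projection $nx+O(1)$. Its length is $n+O(1)$, so adding or deleting boundedly many letters at its end produces $g$.

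(3) Let $S_\zeta=\{A,B,2R_\zeta\}$, in the notation of Lemma \ref{disc}. The hyperbolic elements $A$ and $B$ have no common fixed point, so they generate a Zariski-dense subgroup of $\SL_2(\R)$. In particular $S_\zeta$ is irreducible, and $J(S_\zeta)=J_\lambda(S_\zeta)$ by Theorem \ref{exist}. If $\zeta^4\neq1$, then $R_\zeta$ does not normalize the maximal subalgebra $\mathfrak{sl}_2(\R)$ of $\mathfrak{sl}_2(\C)$. So $S_\zeta$ then generates a Zariski-dense subgroup of the real group $\R_{>0}\cdot\SL_2(\C)$.

Let $d_n(\zeta)$ be the distance from $0$ to $\frac1n\kappa(S_\zeta^n)\cup\frac1n\lambda(S_\zeta^n)$. It is continuous in $\zeta$. If $\zeta^q=i$, then $\kappa(A^k(2R)^qB^k)$ is bounded by Lemma \ref{disc}(3), so $\liminf d_n(\zeta)=0$.

If $\zeta$ has odd order, a word $g$ of length $n$ with $j$ letters $2R$ satisfies
$$\det g=4^j,\qquad\|g\|\geq\delta^{2j}2^{(n-j)/2},$$
by Lemma \ref{disc}(1) and (2). Thus $\kappa(g)=o(n)$ would force $j=o(n)$ and then exponential growth of $\|g\|$, which is absurd. So $0\notin J(S_\zeta)$ and $\liminf d_n(\zeta)>0$.

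Consequently $\{\zeta:\liminf d_n(\zeta)=0\}$ and $\{\zeta:d_n(\zeta)>\eps_n\text{ for infinitely many }n\}$ are dense $G_\delta$ subsets of the circle. Take $\zeta$ in both, with $\zeta^4\neq1$. Then $0\in J(S_\zeta)$, so both Hausdorff distances are at least $d_n(\zeta)$. \qed

\section{Further directions}\label{further}

1) Theorem \ref{class} concerns connected complex groups. We do not know the classification for real Zariski closures. The disc used in Lemma \ref{disc} has no analogue in $\SL_2(\R)$, and the product of $\SL_2(\R)$ with the affine group of the real line is a test case.

\medskip
2) Our counterexamples are generic in the sense of category. Does the set $S_t$ of four triangular matrices have a joint spectrum for Lebesgue almost every $t$? Is there a counterexample in $\GL_3(\mathbb Q)$?

\end{document}
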